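\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\CK}{\operatorname{CK}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Laz}{\mathbb{L}}
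\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\HZ}{\mathsf{H}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\kgl}{\mathsf{kgl}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\MGL}{\mathsf{MGL}}

\title{Connective $K$-theory and Todd numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the universal exponent of the kernel of the map from the Chow
groups of an algebraic variety to the graded Grothendieck group of its coherent
modules. In codimension $c$ it is the Todd number
$T_{c-1}=\prod_p p^{\lfloor (c-1)/(p-1)\rfloor}$. It drops to exactly $T_{c-2}$
for normal varieties, and to exactly $(c-1)!$ for smooth ones. We also find the
universal exponent of the kernel of the Bott homomorphism in connective
$K_0$-theory. These results hold in every characteristic, and give the optimal
form of bounds obtained by Haution and Merkurjev using Adams operations.
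\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to find out exactly how much torsion can be lost in passing from
the Chow groups of a variety to its Grothendieck group.

Let $X$ be a variety of dimension $d$. Write $\cM_i(X)$ for the category of
coherent $\cO_X$-modules supported in dimension $\leq i$, and
$B_i(X)=K_0(\cM_i(X))$. The images $K_0'(X)_{(i)}$ of these groups in $K_0'(X)$
form the topological filtration, and $[Z]\mapsto[\cO_Z]$ defines surjections
\[
\varphi_i\colon \CH_i(X)\to K_0'(X)_{(i)}/K_0'(X)_{(i-1)}.
\]
The connective $K_0$-groups $\CK_i(X)=\Im(B_i(X)\to B_{i+1}(X))$ of \cite{Cai}
interpolate between the two theories. They fit into exact sequences
\[
\CK_{i-1}(X)\xrightarrow{\beta}\CK_i(X)\xrightarrow{\gamma}\CH_i(X)\to 0,
\]
where $\beta$ is the Bott homomorphism, and $\CK_i(X)=K_0'(X)$ for $i\geq d$.

Put $c=d-i$. Haution and Merkurjev proved that $\varphi_i$ is bijective once
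$c!$ is inverted \cite[Theorem 5.4]{HM}. More precisely, they showed that
$\Ker\varphi_i$ is killed by $N_1\cdots N_{c-1}$, where $N_s$ is the greatest
common divisor of the supernatural numbers $k^\infty(k^s-1)$ for $k>1$. For
smooth $X$, Chern classes give the much smaller bound $(c-1)!$, see
\cite[Example 15.3.6]{Fulton}. We show that the singular case is governed by
the \emph{Todd numbers}
\[
T_s=\prod_{p\text{ prime}}p^{\lfloor s/(p-1)\rfloor}\quad(s\geq 0),
\qquad T_{-1}=1.
\]

\begin{theorem}\label{main}
Let $0\leq i<d$ and $c=d-i$. For a variety $X$ of dimension $d$ over an
arbitrary field, the group $\Ker\varphi_i$ is killed by
\begin{enumerate}
\item $T_{c-1}$ in general,
\item $T_{c-2}$ if $X$ is normal,
\item $(c-1)!$ if $X$ is smooth (this is the classical bound).
\end{enumerate}
All three bounds are optimal for every pair $(d,i)$ and in every
characteristic. Namely, given a field $F$, each of them is the order of an
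element of $\Ker\varphi_i$ for some variety of the relevant kind over a purely
transcendental extension of $F$. When $F$ and $c$ are fixed and $i$ is large,
such a variety exists over $F$ itself.
\end{theorem}

Here are the first values.
\[
\begin{array}{l|rrrrr}
c&2&3&4&5&6\\ \hline
\text{bound of \cite{HM}}&2&48&96&23040&46080\\
\text{all varieties}&2&12&24&720&1440\\
\text{normal varieties}&1&2&12&24&720\\
\text{smooth varieties}&1&2&6&24&120
\end{array}
\]
In particular none of the primes inverted in \cite[Theorem 5.4]{HM} can be
spared in general, while inverting $(c-1)!$ suffices for normal varieties. For
$i=0$, our examples in (1) and (2) are reduced complete intersections in a
projective space.

The kernel of the Bott homomorphism on $\CK_i(X)$ is killed by
$N_1\cdots N_{i+1}$ according to \cite[Proposition 5.6]{HM}. Here too we obtain
the best constant.

\begin{theorem}\label{mainbott}
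For every variety $X$ and $i\geq 0$, the kernel of
$\beta\colon\CK_i(X)\to\CK_{i+1}(X)$ is killed by $T_{i+1}$. Given a field $F$,
this kernel contains an element of order $T_{i+1}$ for some smooth variety over
a purely transcendental extension of $F$.
\end{theorem}

In Section \ref{algebra} we bound the $\beta$-torsion of a graded
$\Z[\beta]$-module carrying an integral form of the Riemann--Roch
transformation, which we call a Todd map. In Section \ref{todd} we produce such
a map on $\CK_\bullet(X)$. That section combines known methods. The topological
model is the integrality theorem of Adams \cite{Adams}. Algebraic versions
which disregard torsion are studied in \cite{Haution} and, for Euler
characteristics, in \cite{Kollar}. In characteristic zero a Todd map can also
be obtained from the universal property of connective $K$-theory \cite{DL}. We
reach characteristic $p$ by the specialization technique of Frankland and
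Spitzweck \cite{FS}, which was applied to Steenrod operations in
\cite{Primozic}. The Hopkins--Morel isomorphism at the characteristic, recently
obtained by Bachmann and Hopkins \cite{BH}, could replace this step, but we do
not use it.

The upper bounds are deduced in Section \ref{bounds}. In Section \ref{examples}
we construct varieties attaining them. These constructions are elementary and
do not depend on Section \ref{todd}.\\

Throughout, a variety means a separated scheme of finite type over a field,
possibly reducible or nonreduced. Unadorned tensor products of groups are taken
over $\Z$. We use freely that $T_sT_t$ divides $T_{s+t}$ and that $(s+1)!$
divides $T_s$, for $s,t\geq0$.

\section{Todd maps on endo-modules}\label{algebra}

Following \cite[\S2]{HM}, we call a graded $\Z[\beta]$-module $M$, with
$\deg\beta=1$, an \emph{endo-module}. It is \emph{bounded below} if $M_j=0$ for
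$j\ll0$. Let $\gamma\colon M\to C=M/\beta M$ be the projection. Consider the
graded ring
\[
R=\bigoplus_{t\geq0}\Z\cdot\frac{\beta^t}{T_t},
\qquad \Z[\beta]\subset R\subset\Q[\beta].
\]
We view $C\otimes R$ as an endo-module, with $\beta$ acting on the second
factor.

\begin{dfn}
A \emph{Todd map} on $M$ is a homomorphism of graded $\Z[\beta]$-modules
$\tau\colon M\to C\otimes R$ whose component in $C\otimes R_0=C$ is $\gamma$.
\end{dfn}

\begin{proposition}\label{formal}
Let $M$ be an endo-module which is bounded below and admits a Todd map. Let
$a\in M_j$ and $s\geq0$ be such that $\beta^sa=0$. Then
\[
T_{n+s}\,a\in\beta^{n+1}M_{j-n-1}\quad\text{for every }n\geq0.
\]
\end{proposition}

\begin{proof}
Set $\rho_t=\beta^t/T_{t+s}$ and $R'=\bigoplus_{t\geq0}\Z\rho_t$. This is an
$R$-submodule of $\Q[\beta]$ containing $1$. Consider the homomorphism
\[
\tau'\colon M\otimes_{\Z[\beta]}R'\to C\otimes R',
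\qquad m\otimes\rho\mapsto\tau(m)\cdot\rho.
\]
We claim that it is injective. Let $\xi=\sum_{t\geq u}m_t\otimes\rho_t$ be a
homogeneous element of its kernel. The coefficient of $\rho_u$ in $\tau'(\xi)$
is $\gamma(m_u)$, so that $m_u=\beta m$ for some $m$. Then
$m_u\otimes\rho_u=m\otimes\beta\rho_u$ is an integer multiple of
$m\otimes\rho_{u+1}$, and we may replace $u$ by $u+1$. Since $M$ is bounded
below, repeating this shows that $\xi=0$.

Multiplication by $\beta^s$ identifies $R'$ with the direct summand
$\bigoplus_{t\geq s}R_t$ of the group $R$. The induced map
$C\otimes R'\to C\otimes R$ is therefore injective. It takes
$\tau'(a\otimes1)$ to $\beta^s\tau(a)=\tau(\beta^sa)=0$. Hence $a\otimes1=0$ in
$M\otimes_{\Z[\beta]}R'$.

Finally, define a homomorphism
\[
(M\otimes_{\Z[\beta]}R')_j\to M_j/\beta^{n+1}M_{j-n-1}
\]
by sending $m\otimes\rho_t$ to $(T_{n+s}/T_{t+s})\beta^tm$ if $t\leq n$, and to
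$0$ if $t>n$. It is well defined, because $\beta m\otimes\rho_t$ and
$m\otimes\beta\rho_t$ have the same image when $t<n$, and both have image zero
when $t\geq n$. It takes $a\otimes 1$ to the class of $T_{n+s}\,a$.
\end{proof}

\section{The Todd map of a variety}\label{todd}

In this section the base field $F$ is a prime field.

\subsection{Motivic spectra}
We work in the stable motivic homotopy categories $\SH$ over $\Q$, $\Fp$ and
$\Z_{(p)}$. Let $\HZ$ be the integral motivic cohomology spectrum
\cite{Spi18}, let $\MGL$ and $\KGL$ be the spectra of algebraic cobordism and
$K$-theory, and let $\kgl=f_0\KGL$ be the effective cover of the latter.

Choose homogeneous polynomial generators $x_1,x_2,\dots$ of the Lazard ring
$\Laz$ so that the map $\Laz\to\Z[\beta]$ classifying the formal group law
$y+z-\beta yz$ sends $x_1$ to $\beta$ and $x_n$ to $0$ for $n\geq2$. Let
\[
\sQ=\MGL/(x_2,x_3,\dots)
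\]
be the colimit of the $\MGL$-modules $\sQ_1=\MGL$ and $\sQ_n=\sQ_{n-1}/x_n$.
The spectra $\HZ,\MGL,\sQ$ are compatible with base change. The last two are
effective, and lie in the localizing subcategory generated by the spheres
\cite[Corollary 3.2]{Spi10}. We rely on the following results.

\begin{enumerate}[label=(S\arabic*)]
\item\label{Skgl} The spectrum $\kgl$, with its unit and its Bott map
$\beta\colon\Sigma^{2,1}\kgl\to\kgl$, is compatible with base change between
the above rings. Moreover $\kgl/\beta\simeq\HZ$ and
$\kgl[\beta^{-1}]\simeq\KGL$ \cite[Theorem 1.1 and Lemma 2.1]{Bachmann}.

\item\label{SHM} There is an isomorphism $\sQ[x_1^{-1}]\simeq\KGL$ which
preserves the units and identifies $x_1$ with $\beta$
\cite[Theorem 5.2]{Spi10}. Over $\Q$ we have the Hopkins--Morel isomorphism
$\sQ/x_1\simeq\HZ$ \cite[Theorem 7.12]{Hoyois}. (The choice of generators does
not matter. Indeed by \cite[\S8]{Hoyois} the slices of $\MGL$ are
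$\HZ\otimes\Laz$ and $f_n\MGL$ is $n$-connective, so that $f_1(\sQ/x_1)$ is
infinitely connective for any choice.)

\item\label{Shur} Over a field, $\HZ\wedge\MGL$ is the free $\HZ$-module on the
monomials in elements $b_n$ of bidegree $(2n,n)$, $n\geq1$. The Hurewicz map
$\Laz\to\Z[\mathbf b]=\Z[b_1,b_2,\dots]$ classifies the formal group law with
exponential $y+\sum b_ny^{n+1}$ \cite[\S6.1]{Hoyois}.

\item\label{Spur} For the closed immersion $v\colon\Spec\Fp\to\Spec\Z_{(p)}$,
there is an isomorphism of $\HZ$-modules $v^!\HZ\simeq\Sigma^{-2,-1}\HZ$ (see
\cite{FS}, where it is stated just before Lemma 4.10).
\end{enumerate}

\begin{lemma}\label{kappa}
There is a morphism $\kappa\colon\kgl\to\HZ\wedge\sQ$ in $\SH(F)$ which
preserves the units and satisfies
$\kappa\circ\beta=x_1\circ\Sigma^{2,1}\kappa$.
\end{lemma}

\begin{proof}
Let $F=\Q$. By \ref{SHM}, the spectrum $\KGL$ is the colimit of
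$\sQ\to\Sigma^{-2,-1}\sQ\to\cdots$, and the cones of the transition maps are
$\Sigma^{-2n,-n}\HZ$ with $n\geq1$. The functor $f_0$ kills these cones and
commutes with colimits. Therefore $\kgl\simeq f_0\sQ=\sQ$, with $\beta$
corresponding to $x_1$. We let $\kappa_\Q$ be the composite
$\kgl\simeq\sQ\to\HZ\wedge\sQ$.

Now let $F=\Fp$. Denote by $u\colon\Spec\Q\to\Spec\Z_{(p)}$ the open immersion,
and set $\Psi=v^*u_*$. In the localization triangle
\[
v^!\HZ\to\HZ\to\Psi(\HZ)
\]
the first arrow is $\HZ$-linear. By \ref{Spur} it is given by an element of
$\operatorname{Pic}(\Fp)=0$. So the second arrow has a retraction $\pi$. The
projection morphism $u_*(\HZ)\wedge E\to u_*(\HZ\wedge u^*E)$ is natural in $E$
and invertible when $E$ is a sphere. As $u_*$ preserves sums, it is invertible
for $E=\sQ$. Using \ref{Skgl}, we define $\kappa$ as the composite
\[
\kgl\to\Psi(\kgl)\xrightarrow{\Psi(\kappa_\Q)}\Psi(\HZ\wedge\sQ)
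\simeq\Psi(\HZ)\wedge\sQ\xrightarrow{\pi\wedge\mathrm{id}}\HZ\wedge\sQ.
\]
Each arrow preserves the units. The first commutes with $\beta$, the second
carries $\beta$ to $x_1$, and the remaining ones commute with $x_1$ by
naturality in $\sQ$.
\end{proof}

\subsection{Borel--Moore homology}
For $E\in\SH(F)$ and a variety $f\colon X\to\Spec F$, set
\[
E_{j,n}(X)=\Hom_{\SH(X)}(\Sigma^{2j+n,j}\mathbf 1_X,f^!E),
\qquad E_j(X)=E_{j,0}(X).
\]
These groups are covariant for proper morphisms and contravariant for open
immersions. As functors of $E$ they are homological and commute with sequential
colimits. By \cite[\S3]{Jin16} and \cite{Jin18} there are identifications
\[
\HZ_j(X)=\CH_j(X),\qquad\KGL_j(X)=K_0'(X),
\]
compatible with proper push-forwards and smooth pullbacks. If $X$ is smooth of
pure dimension $j$ with trivialized tangent bundle, then $E_j(X)=E^{0,0}(X)$
naturally in $E$. In this case the units of $\HZ$ and $\KGL$ correspond to
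$[X]$ and $[\cO_X]$.

The terms of the niveau spectral sequence contributing to $\HZ_{j,n}(X)$ are
the groups $H^{2w-n}(F(x),\Z(w))$, for $x\in X$ of dimension $j+w$. They vanish
if $w<0$, if $w>n$, or if $w=0\neq n$. Consequently
\begin{equation}\label{vanish}
\HZ_{j,n}(X)=0\quad\text{if $n<0$, or $j>\dim X$, or $j=\dim X$ and $n\neq0$.}
\end{equation}

\begin{lemma}\label{iota}
We have $\kgl_j(X)=K_0'(X)$ when $\dim X\leq j$. These identifications extend
to a homomorphism of endo-modules
$\iota\colon\CK_\bullet(X)\to\kgl_\bullet(X)$, compatible with push-forwards
along closed immersions.
\end{lemma}

\begin{proof}
For any variety $Z$, \ref{Skgl} gives exact sequences
\[
\HZ_{j+1,1}(Z)\to\kgl_j(Z)\xrightarrow{\beta}\kgl_{j+1}(Z)\to\HZ_{j+1,0}(Z),
\]
and $\colim_j\kgl_j(Z)=K_0'(Z)$. By \eqref{vanish}, the map
$\kgl_j(Z)\to K_0'(Z)$ is bijective if $\dim Z\leq j$, and injective if
$\dim Z\leq j+1$.

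The group $B_j(X)$ is the colimit of the groups $K_0'(Z)=\kgl_j(Z)$ over the
closed subvarieties $Z\subset X$ of dimension $\leq j$. We obtain maps
$B_j(X)\to\kgl_j(X)$ commuting with $\beta$. If an element of $K_0'(Z)$
vanishes in $B_{j+1}(X)$, then it vanishes in $K_0'(Z')$ for some closed
$Z'\supset Z$ of dimension $\leq j+1$. It then vanishes in $\kgl_j(Z')$, by the
injectivity just noted. Thus our maps factor through $\CK_j(X)$.
\end{proof}

\begin{proposition}\label{exist}
For every variety $X$ over a prime field, the endo-module $\CK_\bullet(X)$
admits a Todd map.
\end{proposition}

\begin{proof}
By \ref{Shur} and \eqref{vanish}, we have
$(\HZ\wedge\MGL)_\bullet(X)=\CH_\bullet(X)\otimes\Z[\mathbf b]$, and
$(\HZ\wedge\MGL)_{j,n}(X)=0$ for $n<0$. Induction on $m$, using the long exact
sequences, shows that $(\HZ\wedge\sQ_m)_{j,n}(X)=0$ for $n<0$ and that
$(\HZ\wedge\sQ_m)_\bullet(X)$ is the cokernel of $x_m$ on
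$(\HZ\wedge\sQ_{m-1})_\bullet(X)$. In the colimit,
\[
(\HZ\wedge\sQ)_\bullet(X)=\CH_\bullet(X)\otimes\Z[\mathbf b]/(x_2,x_3,\dots).
\]
Since $(n+1)!$ divides $T_n$, there is a ring homomorphism $\Z[\mathbf b]\to R$
sending $b_n$ to $(-\beta)^n/(n+1)!$. The formal group law with exponential
$(1-e^{-\beta y})/\beta$ is $y+z-\beta yz$. So this homomorphism sends $x_1$ to
$\beta$ and kills $x_2,x_3,\dots$. By Lemmas \ref{kappa} and \ref{iota}, the
composite
\[
\tau\colon\CK_\bullet(X)\xrightarrow{\iota}\kgl_\bullet(X)
\xrightarrow{\kappa}(\HZ\wedge\sQ)_\bullet(X)\to\CH_\bullet(X)\otimes R
\]
is $\Z[\beta]$-linear and commutes with push-forwards along closed immersions.

It remains to see that its component $\tau_0\colon\CK_j(X)\to\CH_j(X)$ is
$\gamma$. The source is generated by the classes $[\cO_Z]$ with $Z$ integral of
dimension $\leq j$, and we may assume that $X=Z$. If $\dim Z<j$, the target is
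zero. Otherwise choose a smooth dense open $U\subset Z$ with trivial tangent
bundle. The restriction of $\iota[\cO_Z]$ to $U$ is the unit of
$\kgl^{0,0}(U)$. Since $\kappa$ preserves the units, $\tau_0[\cO_Z]$ restricts
to $[U]$. As $\CH_j(Z)=\CH_j(U)$, we get $\tau_0[\cO_Z]=[Z]$.
\end{proof}

\section{Applications of the Todd map}\label{bounds}

\subsection{Arbitrary base fields}

\begin{lemma}\label{spread}
Let $\cX\to S$ be a morphism of varieties, with $S$ integral of dimension $e$.
Let $X$ be its generic fiber, viewed as a variety over the function field of
$S$. Then $B_j(X)=\colim_UB_{j+e}(\cX_U)$, compatibly with the maps
$B_j\to B_{j+1}$, where $U$ runs over the dense open subsets of $S$. The same
holds for the groups $\CK_j$, $\CH_j$ and $\Ker\varphi_j$.
\end{lemma}

\begin{proof}
A closed subset of $\cX_U$ of dimension $\leq j+e$ has generic fiber of
dimension $\leq j$. The converse holds once $U$ is so small that all components
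of the subset dominate $S$. Hence $\cM_j(X)$ is the filtered colimit of the
categories $\cM_{j+e}(\cX_U)$. The last assertion follows from the exactness of
filtered colimits.
\end{proof}

\begin{theorem}\label{torsion}
Let $X$ be a variety over any field $F$. If $a\in\CK_j(X)$ and $\beta^sa=0$,
then $T_{n+s}\,a\in\beta^{n+1}\CK_{j-n-1}(X)$ for every $n\geq0$.
\end{theorem}

\begin{proof}
The variety $X$, the element $a$ and the relation $\beta^sa=0$ involve finitely
many coherent modules and exact sequences. So we may assume that $F$ is
finitely generated over its prime field. Then $X$ is the generic fiber of a
morphism $\cX\to S$ of varieties over the prime field, with $S$ integral of
some dimension $e$. By Lemma \ref{spread}, after shrinking $S$ we can lift $a$
to an element of $\CK_{j+e}(\cX)$ killed by $\beta^s$. Apply Propositions
\ref{formal} and \ref{exist} to this lift, and restrict to $X$.
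\end{proof}

Taking $n=0$ and $n=j$, we obtain:

\begin{corollary}\label{cor}
If $a\in\CK_j(X)$ with $j\geq0$ and $\beta^sa=0$, then $T_s\,\gamma(a)=0$ and
$T_{j+s}\,a=0$.\qed
\end{corollary}

The case $s=1$ is the upper bound in Theorem \ref{mainbott}.

\subsection{The kernel of \texorpdfstring{$\varphi_i$}{phi}}
Let $X$ be a variety of dimension $d$ over a field $F$. By definition
$\CK_{d-1}(X)$ is a subgroup of $K_0'(X)$. Normality allows one more step.

\begin{lemma}\label{normal}
If $X$ is normal, then $\CK_{d-2}(X)\to K_0'(X)$ is injective.
\end{lemma}

\begin{proof}
We may assume that $X$ is integral of dimension $d$. Consider the localization
sequence
\[
K_1'(X)\to F(X)^\times\xrightarrow{\partial}B_{d-1}(X)\to K_0'(X).
\]
The $(d-1)$-cycle associated with $\partial f$ is the divisor of $f$, up to
sign \cite[\S7.5]{Quillen}. If $\partial f$ lies in the subgroup
$\CK_{d-2}(X)\subset B_{d-1}(X)$, this cycle is zero. By normality $f$ is then
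a unit on $X$. So $f$ lifts to $K_1'(X)$, and $\partial f=0$.
\end{proof}

\begin{theorem}\label{upper}
Let $0\leq i<d$. Then $\Ker\varphi_i$ is killed by $T_{d-i-1}$, and by
$T_{d-i-2}$ if $X$ is normal.
\end{theorem}

\begin{proof}
Let $x\in\Ker\varphi_i$, and choose $a\in\CK_i(X)$ with $\gamma(a)=x$. The
image of $a$ in $K_0'(X)$ lies in $K_0'(X)_{(i-1)}$. After subtracting an
element of $\beta\CK_{i-1}(X)$, we may assume that this image is zero. Then
$\beta^{d-i-1}a=0$, and Corollary \ref{cor} gives $T_{d-i-1}\,x=0$. In
particular $x=0$ if $i=d-1$. If $X$ is normal and $i\leq d-2$, then
$\beta^{d-i-2}a=0$ by Lemma \ref{normal}, whence $T_{d-i-2}\,x=0$.
\end{proof}

\section{Varieties attaining the bounds}\label{examples}

We fix an arbitrary field $F$. A field extension will be called \emph{generic}
if it is finitely generated and purely transcendental.

\subsection{Generic sections}
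The following observation is standard.

\begin{lemma}\label{generic}
Let $P$ be a smooth integral variety over a field $k$, and $E$ a vector bundle
over $P$ generated by a finite-dimensional space $V$ of sections. Let
$Y\subset P_{k(V)}$ be the zero scheme of the generic element of $V$. Then $Y$
is empty, or regular and integral of codimension $\rk E$. The pullbacks
$\CH(P)\to\CH(Y)$ and $K_0(P)\to K_0'(Y)$ are surjective.
\end{lemma}

\begin{proof}
The scheme $\{(x,v)\in P\times V: v(x)=0\}$ is a vector bundle over $P$, and
$Y$ is the generic fiber of its projection to $V$. Apply homotopy invariance
and localization.
\end{proof}

\begin{example}\label{hyper}
For $l=1,\dots,m$, let $H_l\subset\Pp^{n_l}$ be a hypersurface of degree
$\delta_l$. Suppose that all the coefficients are independent variables,
adjoined to the base field. We call $Y=H_1\times\cdots\times H_m$ a
\emph{product of generic hypersurfaces}. By Lemma \ref{generic}, the group
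$\CH(Y)$ is generated by monomials in the hyperplane classes. So the degree of
every closed point of $Y$ is divisible by $\delta_1\cdots\delta_m$. Similarly
$K_0'(Y)$ is generated by external products of the classes
$(1-[\cO(-1)])^t\cdot[\cO_{H_l}]$, $t\geq0$. These statements persist over any
generic extension, since the additional variables may be adjoined first.
\end{example}

\subsection{Double cylinders}
For a closed subset $Z$ of a variety $X$ and a zero-cycle $x$ on $X$, let
$\deg_Z(x)$ be the degree of the part of $x$ supported on $Z$.

\begin{dfn}
A closed subset $Z$ of a complete variety $X$ is \emph{$N$-isolated} if the
following holds: whenever an integral closed curve $C\subset X$ meets $Z$ and
is not contained in $Z$, all closed points of the normalization of $C$ have
degree divisible by $N$.
\end{dfn}

The condition on $C$ is satisfied if a dense open subset of $C$ maps to a
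complete variety whose closed points have degrees divisible by $N$, because
such a map extends to the normalization.

\begin{lemma}\label{degree}
If $Z\subset X$ is $N$-isolated, then $\deg_Z$ induces a homomorphism
$\CH_0(X)\to\Z/N$.
\end{lemma}

\begin{proof}
Let $x$ be the divisor of a rational function on an integral closed curve $C$.
If $C\subset Z$ or $C\cap Z=\varnothing$, then $\deg_Z(x)=0$. Otherwise $N$
divides $\deg_Z(x)$, since $x$ is the push-forward of a cycle on the
normalization of $C$.
\end{proof}

Fix $r\geq1$, and put $m_p=\lfloor r/(p-1)\rfloor$ for each prime $p\leq r+1$.
Thus $T_r=\prod p^{m_p}$.

\begin{proposition}\label{cylinder}
Over some generic extension $K/F$, there are a reduced projective variety $X_0$
of pure dimension $r+1$, a linear combination $x$ of rational points of $X_0$,
and closed subsets $Z_p\subset X_0$ for the primes $p\leq r+1$, such that
\begin{enumerate}
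\item $\varphi_0(x)=0$ in $K_0'(X_0)$,
\item $\deg_{Z_p}(x)=1$,
\item $Z_p$ is $p^{m_p}$-isolated in $X_0$ over every generic extension of $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct the data for one prime $p$. The proposition follows by using
independent variables for the different primes, and taking the disjoint union
of the varieties and the sum of the cycles.

Let $m=m_p$, and let $Y=H_1\times\cdots\times H_m\times\Pp^{r-m(p-1)}$, where
the $H_l\subset\Pp^p$ are generic hypersurfaces of degree $p$. Then $\dim Y=r$
and $\chi(\cO_Y)=1$. By Example \ref{hyper}, the closed points of $Y$ have
degrees divisible by $p^m$, also over generic extensions.

Choose a very ample line bundle $L$ over $Y$. Let $Y'$ be the disjoint union of
$r+1$ copies $Y_1,\dots,Y_{r+1}$ of $Y$, and $L'$ the very ample line bundle
over $Y'$ which is $L^{\otimes n}$ on $Y_n$. As $K$ is infinite, there are
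sections $v=(v_0,\dots,v_r)$ of $L'$ without common zeros. They define a finite
surjection $g\colon Y'\to\Pp^r$. Set
\[
a=\sum_{n=1}^{r+1}(-1)^{n-1}\binom{r+1}{n}[\cO_{Y_n}]\in K_0'(Y').
\]
For $t\in\Z$, the function $n\mapsto\chi(L^{\otimes nt})$ is a polynomial of
degree $\leq r$, so its $(r+1)$st difference vanishes. Therefore
\[
\chi(g_*a\cdot[\cO(t)])
=\sum_{n=1}^{r+1}(-1)^{n-1}\binom{r+1}{n}\chi(L^{\otimes nt})=\chi(\cO_Y)=1.
\]
An element of $K_0(\Pp^r)$ is determined by its Hilbert polynomial. It follows
that
\begin{equation}\label{point}
g_*a\ \text{is the class of a rational point of $\Pp^r$.}
\end{equation}

Let $w$ be a basis of $H^0(Y',L')$, and $(s:t)$ the coordinates on $\Pp^1$. The
sections
\[
(s^2v:t^2v:st\,w)
\]
of the ample bundle $L'\boxtimes\cO(2)$ have no common zeros. They define a
finite morphism $h$ from $Y'\times\Pp^1$ to a projective space. Let $X_0$ be
its image, with the reduced structure. On the fibers $t=0$ and $s=0$, the
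morphism $h$ is $g$ followed by the inclusion of one of two disjoint linear
subspaces $Z,Z'\simeq\Pp^r$. Choose rational points $z\in Z$ and $z'\in Z'$,
and set $Z_p=Z$ and $x=[z]-[z']$. Then (2) holds. Since $[\cO_0]=[\cO_\infty]$
in $K_0(\Pp^1)$, formula \eqref{point} gives
\[
[\cO_z]=h_*(a\times[\cO_0])=h_*(a\times[\cO_\infty])=[\cO_{z'}],
\]
which is (1). The last block of coordinates defines a morphism
$X_0\smallsetminus(Z\cup Z')\to Y'$. An integral curve which meets $Z$ and is
not contained in $Z$ is not contained in $Z\cup Z'$. Hence a dense open subset
of it maps to $Y'$, proving (3).
\end{proof}

By Lemma \ref{degree}, the order of $x\in\Ker\varphi_0$ is divisible by $T_r$.
For $r=1$ we get a projective surface for which $\varphi_0$ is not injective.

\begin{remark}
Reducibility is not essential. For a given $p$, embed $Y'\sqcup Y'$ in
$Y\times\Pp^1$ as the union of $2r+2$ fibers over rational points, and pinch
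along $g\sqcup g$ \cite[Th\'eor\`eme 5.4]{Ferrand}. The result is a complete
integral variety of dimension $r+1$. The same argument gives an element of
$\Ker\varphi_0$ of order divisible by $p^{m_p}$. So no proper divisor of $T_r$
works for all integral varieties.
\end{remark}

\subsection{Complete intersections}

\begin{proposition}\label{ci}
Let $e\in\{0,1\}$. Over some generic extension of $F$, there is a complete
intersection $X\subset\Pp^n$ of dimension $r+1+e$, reduced if $e=0$ and normal
if $e=1$, such that $\Ker\varphi_0$ contains an element of order divisible by
$T_r$.
\end{proposition}

\begin{proof}
Take $K,X_0,x,Z_p$ from Proposition \ref{cylinder}, and embed $X_0$ in $\Pp^n$
with $n\geq r+3$. Let $f_0,\dots,f_k$ be forms of a common degree $\delta$
generating the ideal sheaf of $X_0$. Let $q$ be the generic form of degree
$T_r$ in $k+1$ variables, and adjoin its coefficients to $K$. Let
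$W\subset\Pp^n$ be the zero scheme of $q(f_0,\dots,f_k)$. It contains $X_0$,
and $W\smallsetminus X_0$ maps to the hypersurface $q=0$ in $\Pp^k$. The closed
points of the latter have degrees divisible by $T_r$, by Example \ref{hyper}.
Hence $Z_p$ is still $p^{m_p}$-isolated in $W$. By Lemma \ref{degree},
\begin{equation}\label{inW}
\text{only multiples of $T_r$ can kill $x$ in $\CH_0(W)$.}
\end{equation}

Let $I$ be the space of forms of degree $\delta T_r$ vanishing on $X_0$. It
generates the ideal sheaf of $X_0$. Put $t=n-r-1-e$ and $V=I^t$. Let
$X\subset\Pp^n_{K(V)}$ be the zero scheme of the generic element of $V$. It
contains $X_0$ (with scalars extended), so that $x$ defines an element of
$\Ker\varphi_0\subset\CH_0(X)$.

By Lemma \ref{generic}, the scheme $X\smallsetminus X_0$ is empty or regular of
dimension $r+1+e$. So $X$ is a complete intersection of that dimension, and in
particular is Cohen--Macaulay. Let $\xi$ be a generic point of $X_0$, and
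$\mathfrak m$ the maximal ideal of $\cO_{\Pp^n,\xi}$. Since $X_0$ is reduced,
$I$ spans the vector space $\mathfrak m/\mathfrak m^2$, whose dimension is
$n-r-1\geq t$. The $t$ generic elements of $I$ are therefore linearly
independent in it, and $X$ is regular at $\xi$. Thus the nonregular locus of
$X$ has dimension $\leq r$. By Serre's criteria, $X$ is reduced if $e=0$ and
normal if $e=1$.

Finally, $X$ is the generic fiber of the universal zero scheme in
$\Pp^n\times V$, whose fiber over the rational point
$(q(f_0,\dots,f_k),0,\dots,0)\in V$ is $W$. Specialize the coordinates of $V$
to this point one at a time. The specialization homomorphisms of
\cite[\S20.3]{Fulton}, which require no flatness, yield a homomorphism
$\CH_0(X)\to\CH_0(W)$. It sends the class of each point of $X_0(K)$ to the
class of the same point, hence $x$ to $x$. We conclude using \eqref{inW}.
\end{proof}

\subsection{Smooth varieties}

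\begin{proposition}\label{smooth}
Let $d\geq1$. Over some generic extension of $F$, there is an open subvariety
$X\subset\Pp^d$ with a rational point whose class lies in $\Ker\varphi_0$ and
has order divisible by $(d-1)!$.
\end{proposition}

\begin{proof}
Let $\Lambda\subset K_0(\Pp^d)$ be the set of nonempty sums of elements
$[\cO(a)]-[\cO(b)]$ with $a\geq0>b$. It generates the subgroup of elements of
rank zero. So the class $\omega$ of a rational point can be written
$\alpha-\alpha'$ with $\alpha,\alpha'\in\Lambda$. The total Chern class is a
homomorphism from $K_0(\Pp^d)$ to the finite group of units of
$\CH(\Pp^d)/(d-1)!$, and it is trivial on $\omega$
\cite[Example 15.3.1]{Fulton}. Let $N$ be the order of that finite group. Then
\[
\xi_1=\alpha+(N-1)\alpha'\quad\text{and}\quad\xi_2=N\alpha'
\]
belong to $\Lambda$ and satisfy $\xi_1-\xi_2=\omega$. All their Chern classes
of positive degree are divisible by $(d-1)!$.

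For $l=1,2$, write $\xi_l=[E_l']-[E_l]$, where $E_l'$ is a sum of bundles
$\cO(a)$ with $a\geq0$, and $E_l$ is a sum of as many bundles $\cO(b)$ with
$b<0$. Let $\phi_l\colon E_l\to E_l'$ be generic homomorphisms with independent
coefficients, and $D_l$ the hypersurface $\det\phi_l=0$. Set
$X=\Pp^d\smallsetminus(D_1\cup D_2)$. Then $\xi_1,\xi_2$, and hence $\omega$,
vanish on $X$. The base field being infinite, $X$ has a rational point. It now
suffices to show that the closed points of $D_l$ have degrees divisible by
$(d-1)!$.

Let $\pi\colon\Pp(E_l)\to\Pp^d$ be the bundle of lines in $E_l$, and
$\zeta=c_1(\cO_{E_l}(1))$. The bundle $G=\pi^*E_l'\otimes\cO_{E_l}(1)$ is
generated by $\Hom(E_l,E_l')$. Let $\widetilde D$ be the zero scheme of its
section $\phi_l$. The fibers of $\widetilde D\to D_l$ are nonempty projective
spaces, so every zero-cycle on $D_l$ lifts to $\widetilde D$. By Lemma
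\ref{generic}, the image of $\CH(\widetilde D)$ in $\CH(\Pp^d)$ is the ideal
generated by the classes
\[
\pi_*(\zeta^t\,c_{\mathrm{top}}(G))=\sum_kc_k(E_l')\,s_{t+1-k}(E_l)
=c_{t+1}(\xi_l),\qquad t\geq0,
\]
where $s(E_l)=c(E_l)^{-1}$. These classes are divisible by $(d-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bounds (1) and (2) are Theorem \ref{upper}, and (3) is
\cite[Example 15.3.6]{Fulton}. There is nothing more to prove when a bound
equals $1$. For $i=0$, the bounds are attained by Proposition \ref{ci} with
$(r,e)=(c-1,0)$, by Proposition \ref{ci} with $(r,e)=(c-2,1)$, and by
Proposition \ref{smooth}, respectively. The pullback
$\CH_j(X)\to\CH_{j+n}(X\times\Pp^n)$ is injective and maps $\Ker\varphi_j$ into
$\Ker\varphi_{j+n}$. This settles every pair $(d,i)$.

Each of the examples with $i=0$ is the generic fiber of a morphism of
$F$-varieties $\cX\to S$, with $S$ open in an affine space. After shrinking
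$S$, the variety $\cX$ has dimension $c+\dim S$, and is normal or smooth if the
example is. By Lemma \ref{spread}, we may also assume that our element lifts to
$\Ker\varphi_{\dim S}$. The order of the lift is a multiple of the bound, hence
equal to it. Multiplying by projective spaces, we obtain examples over $F$ for
all $i\geq\dim S$.
\end{proof}

\subsection{The Bott homomorphism}

\begin{proof}[Proof of Theorem \ref{mainbott}]
The upper bound is contained in Corollary \ref{cor}. For optimality we use the
localization and homotopy properties of connective $K$-theory (see \cite{Cai}
and \cite[Remark 3.8]{HM}). Taking products with affine spaces and disjoint
unions, we are reduced to the following task. Given a prime $p$ and $r=m(p-1)$
with $m\geq1$, find a smooth variety $X$ and an element of $\CK_{r-1}(X)$ which
is killed by $\beta$ and has order divisible by $p^m$.

Let $\delta=p^{r+1}$. Let $Y=H_1\times\cdots\times H_m$ and
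$Y'=D_1\times\cdots\times D_m$ be products of generic hypersurfaces in $\Pp^p$,
with independent coefficients, where $\deg H_l=p$ and $\deg D_l=\delta$. Embed
$H_l$ in a projective space $\Pp^\nu$ by the Veronese map of degree $p^m$, and
embed $D_l$ in $\Pp^\nu$ linearly. Both have dimension $p-1$ and degree
$\delta$ in $\Pp^\nu$. So $[Y]=[Y']$ in $\CH_r(P)$, where $P=(\Pp^\nu)^m$, and
we may write
\[
[\cO_Y]-[\cO_{Y'}]=\beta a\in\CK_r(P),\qquad a\in\CK_{r-1}(P).
\]
The restriction of $a$ to $X=P\smallsetminus(Y\cup Y')$ is killed by $\beta$.

Let $\lambda\colon K_0(\Pp^\nu)\to\Z$ be the coefficient of $[\cO_{\Pp^{p-1}}]$
in the basis of linear subspaces, and put $\theta=\chi-\lambda/\delta$. On
classes coming from $H_l$ or $D_l$ we have $\theta=\chi-\rk$. Set
$u=1-[\cO_{\Pp^p}(-1)]$, so that $u^{p+1}=0$. For a hypersurface
$D\subset\Pp^p$ of degree $n$,
\[
\chi(u^t\cdot[\cO_D])=1-\prod_{k=1}^{p-t}\Bigl(1-\frac nk\Bigr),
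\qquad0\leq t\leq p.
\]
For $n=p$, this equals $1$ if $t=0$ and is divisible by $p$ otherwise. For
$n=\delta$, it is always divisible by $p^m$. Now consider
\[
\Theta=\theta^{\otimes m}\colon K_0(P)=K_0(\Pp^\nu)^{\otimes m}\to\Q.
\]
Evaluating on the generators given in Example \ref{hyper}, we find that, modulo
$p^m\Z$,
\[
\Theta\equiv0\ \text{ on }K_0'(Y),\qquad
\Theta\equiv(-1)^m\rk\ \text{ on }K_0'(Y').
\]
Hence the composite $\CK_{r-1}(P)\to K_0(P)\to\Q/p^m\Z$ kills the images of
$\CK_{r-1}(Y)$ and $\CK_{r-1}(Y')$. By localization it factors through
$\CK_{r-1}(X)$. Its value on $a$ is $-(-1)^m$, which has order $p^m$.
\end{proof}

\end{document}
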